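\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\R{{\mathbb R}}
\def\Rd{\R^d}
\def\PROB{{\mathbb P}}
\def\EXP{{\mathbb E}}
\def\Var{{\rm Var}}
\def\IND{{\bf 1}}
\def\En{{\cal E}}
\def\dTV{d_{\rm TV}}
\def\qed{\hfill $\Box$\smallskip}

\begin{document}

\title{A central limit theorem for the measure of\\ Voronoi cells in every normed space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Voronoi partition generated by $n$ independent points with a
density in $\Rd$, distances being measured in an arbitrary norm. We prove
that, for large $d$, the probability measure of the cell with a given center
is approximately normal. The error is exponentially small in $d$, uniformly
over all norms. This holds for every density as $n\to\infty$. It already
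holds for $n\ge C^d$ if, near the center, the density stays within a factor
$e^{cd}$ of a constant. Up to absolute constants, the limiting variance equals
the probability that the sum of three uniform points of the unit ball lies in
the unit ball, and the Euclidean norm asymptotically maximizes it. We also
show that, in every dimension and for every norm, the limit law has a
log-concave tail function.
\end{abstract}

\section{Introduction}

Let $\|\cdot\|$ be a norm on $\Rd$, and let $\mu$ be a probability measure with
density $f$ with respect to the Lebesgue measure $\lambda$. Draw
$X_1,\ldots,X_n$ independently from $\mu$. The Voronoi cell of $X_1$ is
\[
S_1=\left\{y\in\Rd:\ \|y-X_1\|\le \|y-X_i\| \text{ for } i=2,\ldots,n\right\}.
\]
Its measure $\mu(S_1)$ is the chance that a new observation has $X_1$ as its
nearest neighbor. It is thus the weight that nearest neighbor methods give to
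the first data point.

For the Euclidean norm, Devroye, Gy\"orfi, Lugosi and Walk \cite{DGLW17} showed
that, given $X_1=x$, the variable $n\mu(S_1)$ converges in law to a limit $Z$
that depends on neither $f$ nor $x$. They described $Z$ through its moments and
proved that $\Var(Z)\le 6(3/4)^{d/2}$. The limit is the volume of the typical
cell of a Poisson--Voronoi tessellation. Its law has been studied for more than
sixty years, and is known in closed form only for $d=1$.

In this paper we determine the law of the measure of a cell in high
dimensions: it is Gaussian, up to an exponentially small error. We prove this
for all norms simultaneously, although the cells are in general not convex.
Moreover, it is not necessary to let $n$ tend to infinity first. The main
theorem is a finite-sample bound that requires no continuity of $f$.

The proof reduces the problem to a question about the function
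$z\mapsto\lambda(K\cap(K+z))$, where $K$ is the unit ball. Its $L^2$ norm gives
the order of the standard deviation. Asymptotic normality follows from an
inequality between its $L^p$ norms, which we establish for all symmetric convex
bodies.

We do not find a formula for the law of $Z$ in fixed dimension. We do prove
that $\PROB\{Z>t\}$ is log-concave in $t$ for every $d$ and every norm. This
yields a central limit theorem in total variation, and an upper tail that is
doubly exponentially small in $d$.

We write $B_{x,r}$ for the closed ball with center $x$ and radius $r$. The
letters $c,C$ stand for positive \emph{absolute} constants whose values may
change from line to line. They never depend on $d$, $n$, $f$ or the norm.

\subsubsection*{Related work}

The variance of the volume of the typical Euclidean Poisson--Voronoi cell in
two and three dimensions was computed by Gilbert \cite{Gil62}. Gamma and
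generalized gamma laws were fitted to simulations by Kiang \cite{Kia66} and
Tanemura \cite{Tan03}. Calka \cite{Cal03} gave integral formulas in the plane.
Large cells were studied by Hug, Reitzner and Schneider \cite{HRS04} and by
Calka and Schreiber \cite{CS05}. The latter paper contains a central limit
theorem for planar cells conditioned to have a large inradius.

Newman, Rinott and Tversky \cite{NRT83} proved that $Z\to1$ in probability as
$d\to\infty$ for the Euclidean norm, and Newman and Rinott \cite{NR85} did so
for the $\ell_p$ norms. Closest to our work is the theorem of Alishahi and
Sharifitabar \cite{AS08} that the Euclidean variance has exact order
$d^{-1/2}(4/(3\sqrt3))^d$; see also H\"orrmann and Hug \cite{HH14} and Yao
\cite{Yao14}. Irlbeck, Kabluchko and M\"uller \cite{IKM25} describe the shape of
the high-dimensional Euclidean cell. We have not found in the literature a
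limit law for the fluctuations of $Z$ as $d\to\infty$, nor a concentration
result covering all norms.

For general densities, the results of \cite{DGLW17} were extended by Gibbs and
Chen \cite{GC20}. The second moment of $Z$ enters the asymptotic variance of
nearest neighbor estimates of the residual variance \cite{DGLW18} and of
matching estimators \cite{CH24}.

\section{Results}

Multiplying the norm by a constant does not change the cells, so we assume
that the unit ball $K=B_{0,1}$ has $\lambda(K)=1$. Define the
\emph{covariogram} of $K$ and its \emph{energies} by
\[
G(z)=\lambda(K\cap(K+z)),\qquad \En_p=\int_{\Rd}G(z)^p\,dz\quad(p>0).
\]
Then $\En_1=1$, and
\[
\En_2=\PROB\{U_1+U_2+U_3\in K\}
\]
for independent points $U_1,U_2,U_3$ uniform on $K$. For a random variable $Y$
with finite positive variance, put
\[
\Delta(Y)=\sup_{t\in\R}\left|\PROB\left\{Y-\EXP Y\le t\sqrt{\Var (Y)}\right\}-\Phi(t)\right|,
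\]
where $\Phi$ is the standard normal distribution function. Our main result is
proved in Section \ref{pf:main}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let
$n\ge C_0^d$ and $1\le H\le(3/2)^d$. Suppose that $x\in\Rd$ and $r>0$ satisfy
\begin{equation}\label{hyp}
\frac1H\le n\,\lambda(B_{x,r})\,f(y)\le H\qquad\text{for almost all }y\in B_{x,4r}.
\end{equation}
Let $V$ have the conditional law of $n\mu(S_1)$ given $X_1=x$. Then
\begin{itemize}
\item[(i)] $cH^{-2}\le\EXP V\le CH^2$ \ and \ $cH^{-6}\En_2\le\Var(V)\le CH^8\En_2$;
\item[(ii)] $\Delta(V)\le CH^{14}e^{-d/102}$.
\end{itemize}
\end{theorem}

We show below that $\En_2\le2^{-d/4}$. Hence, if $H\le e^{d/3000}$, the relative
fluctuations of $V$ are exponentially small and $\Delta(V)\le Ce^{-d/200}$.
Between the bounds in (\ref{hyp}) the density may oscillate arbitrarily, and
nothing is assumed about it outside $B_{x,4r}$. The numerical exponents have
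not been optimized.

As an example, take the standard normal density and the Euclidean norm, and
let $x$ have (ordinary) Euclidean length at most $2\sqrt d$. The ball
$B_{x,r}$ with $n\lambda(B_{x,r})f(x)=1$ has Euclidean radius at most
$C\sqrt d\,n^{-1/d}$, so (\ref{hyp}) holds with $H=\exp(Cd\,n^{-1/d})$. The
normal approximation is therefore valid for all $n\ge C^d$.

To treat all densities, let $\Pi$ be a Poisson process of unit intensity in
$\Rd$, and define
\[
Z=\lambda\{y:\ \|y\|<\|y-z\|\text{ for all }z\in\Pi\},\qquad \sigma^2=\Var(Z).
\]
One has $\EXP Z=1$. For the Euclidean norm, the next statement is the limit
theorem of \cite{DGLW17}. A short proof for all norms is in Section
\ref{pf:limit}.

\begin{proposition}\label{prop:limit}
Let $f$ be any density and let $x$ be a Lebesgue point of $f$ with $f(x)>0$,
as is the case for $\mu$-almost all $x$. Given $X_1=x$, the variable
$n\mu(S_1)$ converges to $Z$ in law and with all moments.
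\end{proposition}

Let $N$ be a standard normal variable and let $\dTV$ denote the total variation
distance. The following theorem is proved in Section \ref{pf:clt}.

\begin{theorem}\label{thm:clt}
For every $d$ and every norm on $\Rd$,
\[
c\,\En_2\le\sigma^2\le C\En_2,\qquad \Delta(Z)\le Ce^{-d/102},\qquad
\dTV\left(\frac{Z-1}{\sigma},N\right)\le Ce^{-d/500}.
\]
\end{theorem}

\section{The energies of the unit ball}

For the maximum norm $\En_2=(2/3)^d$, so $\sigma^2$ has exact order $(2/3)^d$.
The next theorem, proved in Section \ref{pf:energy}, covers all norms. Its
second part is Lyapunov's condition for our problem and is the geometric reason
for asymptotic normality.

\begin{theorem}\label{thm:energy}
For every symmetric convex body $K\subset\Rd$ of volume one,
\[
(16/27)^d\le\En_2\le2^{-d/4}\qquad\text{and}\qquad
\En_{7/3}\le e^{-d/102}\,\En_2^{7/6}.
\]
\end{theorem}

The largest possible variance can be identified up to a factor $1+o(1)$. Let
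$\sigma_*^2$ be the value of $\sigma^2$ for the Euclidean norm on $\Rd$.

\begin{theorem}\label{thm:euclid}
For every norm on $\Rd$, \ $\sigma^2\le(1+Ce^{-d/30})\,\sigma_*^2$.
\end{theorem}

The proof is in Section \ref{pf:euclid}. Together with the order of
$\sigma_*^2$ found in \cite{AS08}, these results give, for every norm,
\begin{equation}\label{range}
c\left(\frac{16}{27}\right)^{d}\le\sigma^2\le\frac{C}{\sqrt d}\left(\frac{16}{27}\right)^{d/2}.
\end{equation}

\section{On the tails of $Z$}

The following result involves no asymptotics. It is proved in Section
\ref{pf:tail}.

\begin{theorem}\label{thm:tail}
For every $d$ and every norm, $t\mapsto\log\PROB\{Z>t\}$ is finite and concave
on $\R$. Thus $Z$ has a density with a nondecreasing hazard rate. Moreover,
\[
\PROB\{Z>1+t\sigma\}\le2e^{-t/4}\qquad\text{for all }t\ge0.
\]
\end{theorem}

By (\ref{range}), it follows that
$\PROB\{Z>1+\epsilon\}\le2\exp(-c\epsilon(27/16)^{d/4})$ for all $\epsilon>0$.
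The lower tail can be much heavier, as we show in Section \ref{pf:lower}.

\begin{proposition}\label{prop:lower}
For the Euclidean norm, $\Delta(Z)\ge0.69^d$ for all large $d$, and
$\EXP(Z-1)^6/\sigma^6\to\infty$ as $d\to\infty$.
\end{proposition}

So the error in Theorem \ref{thm:clt} cannot decay faster than exponentially,
and the theorem cannot be obtained from convergence of moments. This also
separates $Z$ from the gamma law with the same mean and variance, whose
standardized sixth moment tends to $15$.

\section{Proofs}

The proofs of Theorems \ref{thm:energy} and \ref{thm:tail} rely on none of the
other theorems, so we use these two freely. Since $0\le G\le1$, $\int G=1$ and
$G$ vanishes outside $2K$, Jensen's inequality gives
\begin{equation}\label{Elow}
\En_p\ge\En_3\ge4^{-d}\qquad(1\le p\le3).
\end{equation}
By Theorem \ref{thm:energy},
\begin{equation}\label{E3}
\En_3\le\En_{7/3}\le e^{-d/102}\,2^{-d/24}\,\En_2\le e^{-d/30}\En_2.
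\end{equation}

Abbreviate $B_y=B_{y,\|y\|}$. Note that $B_{sy}=sB_y\subset B_y$ for
$0\le s\le1$. Since $Z=\lambda\{y:\Pi\cap B_y=\emptyset\}$, we have
\begin{equation}\label{mom}
\EXP Z^k=\int e^{-\lambda(B_{y_1}\cup\cdots\cup B_{y_k})}\,dy_1\cdots dy_k
\le\int e^{-\max_j\|y_j\|^d}\,dy_1\cdots dy_k=k!,
\end{equation}
with equality for $k=1$.

We need two lemmas. The first is a form of Stone's cone lemma \cite{Sto77}.

\begin{lemma}\label{lem:stone}
Let $\nu$ be a finite measure with a density and let $w(y)=\nu(B_y)$. For $a>0$
and $t_0\ge0$,
\[
\int_{\{w\ge t_0\}}e^{-aw}\,d\nu\le5^d\,(t_0+1/a)\,e^{-at_0}.
\]
\end{lemma}

\noindent{\bf Proof.}
By the usual volume argument, the unit sphere is covered by at most $5^d$ balls
of radius $1/2$. Their traces on the sphere span cones that cover $\Rd$. If
$y,z$ lie in the same cone and $0<\|z\|\le\|y\|$, then
\[
\|y-z\|\le\|y\|-\|z\|+\|z\|\left\|\frac y{\|y\|}-\frac z{\|z\|}\right\|\le\|y\|.
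\]
So a compact subset of one cone is contained in $B_y$, where $y$ is a point of
largest norm in that subset. By inner regularity, $\nu\{w\le t\}\le5^dt$. The
integral is at most $\int_{t_0}^\infty ae^{-at}\nu\{w\le t\}\,dt$, which gives
the claim. \qed

The second lemma brings in the covariogram. Let $K_a=a^{1/d}K$ be the centered
ball of volume $a$, and let $G_a(z)=\lambda(K_a\cap(K_a+z))$. By scaling,
$\int G_a^p=a^{p+1}\En_p$. For $\theta>0$, set
\[
g_\theta(z)=\int e^{-\|y\|^d/\theta}\,\IND_{z\in B_y}\,dy,\qquad
\tilde g_\theta(z,z')=\int e^{-\|y\|^d/\theta}\,\IND_{z,z'\in B_y}\,dy.
\]

\begin{lemma}\label{lem:kernel}
For almost every $z$, and all $a,\theta>0$,
\begin{equation}\label{half}
\lambda\{y\in K_a:z\in B_y\}=\frac{G_a(z)}2,\qquad
g_\theta(z)=\frac1{2\theta}\int_0^\infty e^{-a/\theta}G_a(z)\,da.
\end{equation}
Moreover, $\int g_\theta^p\le\theta^{p+1}\En_p$ for $p\ge1$, and
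$\iint\tilde g_\theta^2\le4\theta^4\En_3$.
\end{lemma}

\noindent{\bf Proof.}
The set $\{y\in K_a:z\in B_y\}$ is the part of $K_a\cap(K_a+z)$ where
$\|y-z\|\le\|y\|$. The reflection $y\mapsto z-y$ maps it onto the part where
$\|y\|\le\|y-z\|$. Spheres are null sets, so by Fubini's theorem the bisector
$\{y:\|y-z\|=\|y\|\}$ is null for almost every $z$. This proves the first
identity. The second follows from
\begin{equation}\label{layer}
e^{-\|y\|^d/\theta}=\frac1\theta\int_0^\infty e^{-a/\theta}\,\IND_{y\in K_a}\,da.
\end{equation}
By Minkowski's integral inequality, the $L^p$ norm of $g_\theta$ is at most
$\frac12\Gamma(2+1/p)\theta^{1+1/p}\En_p^{1/p}$, and $\Gamma(2+1/p)\le2$.

Next put $T_a(z,z')=\lambda(K_a\cap(K_a+z)\cap(K_a+z'))$. By (\ref{layer}),
$\tilde g_\theta\le\theta^{-1}\int_0^\infty e^{-a/\theta}T_a\,da$. Expanding the
square and integrating over $z,z'$ first,
\[
\iint T_a^2=\int_{K_a}\int_{K_a}G_a(y-y')^2\,dy\,dy'=\int G_a^3=a^4\En_3.
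\]
(For finite sets this is a standard identity for higher additive energies
\cite{SS13}.) Minkowski's inequality now bounds the $L^2$ norm of
$\tilde g_\theta$ by $2\theta^2\En_3^{1/2}$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}

After a translation and a dilation, $x=0$ and $r=1$. Put $\nu=n\mu$. By
(\ref{hyp}), the density of $\nu$ lies between $1/H$ and $H$ on $4K$. Let
\[
w(y)=\nu(B_y),\qquad q(y)=1-w(y)/n.
\]
We take $C_0\ge6$, so that $n\ge6$. For each $y$, the probability that some
$X_i$, $i\ge2$, lies on the boundary of $B_y$ is zero. Hence, almost surely,
\[
V=\int\prod_{i=2}^n\IND_{X_i\notin B_y}\,\nu(dy).
\]

If $\|y\|\le2$, then $B_y\subset4K$, so
\begin{equation}\label{wnear}
\|y\|^d/H\le w(y)\le H\|y\|^d.
\end{equation}
If $\|y\|>2$, then $B_y\supset B_{2y/\|y\|}$, so $w(y)\ge2^d/H\ge(4/3)^d$. By
Lemma \ref{lem:stone},
\begin{equation}\label{tau}
\tau:=\int_{\|y\|>2}e^{-w/8}\,d\nu\le5^d\left((4/3)^d+8\right)e^{-(4/3)^d/8}\le C4^{-d}.
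\end{equation}
Together with (\ref{wnear}), this gives
\begin{equation}\label{total}
\int e^{-w/8}\,d\nu\le8H^2+\tau\le CH^2.
\end{equation}
Now $\EXP V=\int q^{n-1}d\nu$, which is at most $CH^2$ by (\ref{total}). On
$K_{1/H}$ we have $w\le1$ and thus $q^{n-1}\ge1/e$. Since
$\nu(K_{1/H})\ge H^{-2}$, the bounds on the mean follow.

\subsubsection*{The linear part.}

We use H\'ajek's projection \cite{Haj68}. Define
\[
\varphi(z)=\int q(y)^{n-2}\,\IND_{z\in B_y}\,\nu(dy).
\]
Then $\EXP[V\mid X_i]=\int q^{n-2}d\nu-\varphi(X_i)$ for $i\ge2$. Therefore
\[
V-\EXP V=L+R,\qquad L=-\sum_{i=2}^n\left(\varphi(X_i)-\EXP\varphi(X_i)\right),
\]
where $L$ and $R$ are centered and uncorrelated. Put $s^2=\EXP L^2$.

Write $\varphi=\varphi_1+\varphi_2$ according as $\|y\|\le2$ or $\|y\|>2$, and
note that $q^{n-2}\le e^{-w/2}$. The function $\varphi_1$ vanishes outside $4K$,
and $\varphi_1\le Hg_{2H}$ by (\ref{wnear}). Also $\varphi_2\le\tau$, and
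\[
\int\varphi_2\,d\nu\le\int_{\|y\|>2}we^{-w/2}\,d\nu\le C\tau.
\]
So Lemma \ref{lem:kernel}, (\ref{tau}) and (\ref{Elow}) give
\begin{equation}\label{phiup}
\int\varphi^p\,d\nu\le CH^{2p+2}\En_p\qquad(1\le p\le3).
\end{equation}

For a lower bound, keep only $y\in K_{1/H}$ in the definition of $\varphi$. By
(\ref{half}), $\varphi\ge G_{1/H}/(2eH)$ almost everywhere. As $G_{1/H}$
vanishes outside $2K$,
\[
\int\varphi^2\,d\nu\ge\frac1H\cdot\frac1{(2eH)^2}\cdot\frac{\En_2}{H^3}
=\frac{\En_2}{4e^2H^6}.
\]
We have
\[
s^2=\frac{n-1}n\left(\int\varphi^2\,d\nu-\frac1n\Big(\int\varphi\,d\nu\Big)^2\right).
\]
By (\ref{phiup}), the subtracted term is at most $CH^8/n$. Since
$H\le(3/2)^d$ and $\En_2\ge4^{-d}$, we can fix $C_0$ so that this is at most
$\En_2/(8e^2H^6)$ whenever $n\ge C_0^d$. Thus
\begin{equation}\label{s2}
cH^{-6}\En_2\le s^2\le CH^6\En_2.
\end{equation}

\subsubsection*{The remainder.}

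For a pair $y,y'$, write $w,w',q,q'$ for the values of $w$ and $q$ at these
points, and put
\[
\rho=\nu(B_y\cap B_{y'}),\qquad\kappa=\frac\rho n-\frac{ww'}{n^2}.
\]
Then $\kappa$ is the covariance of $\IND_{X_2\in B_y}$ and
$\IND_{X_2\in B_{y'}}$, and $\PROB\{X_2\notin B_y\cup B_{y'}\}=qq'+\kappa$. From
$\EXP R^2=\EXP V^2-(\EXP V)^2-s^2$ we get
\[
\EXP R^2=\iint\left[(qq'+\kappa)^{n-1}-(qq')^{n-1}-(n-1)\kappa(qq')^{n-2}\right]\nu(dy)\,\nu(dy').
\]
Both $qq'$ and $qq'+\kappa$ lie between $0$ and
$\min(q,q')\le e^{-(w+w')/(2n)}$. By Taylor's formula and $n-3\ge n/2$,
\[
\EXP R^2\le\iint\left(\rho^2+\frac{(ww')^2}{n^2}\right)e^{-(w+w')/4}\,\nu(dy)\,\nu(dy').
\]

The term $(ww')^2/n^2$ contributes at most $CH^4/n^2$, by (\ref{total}). For the
term $\rho^2$, consider first the pairs with $\max(\|y\|,\|y'\|)>2$. Since
$\rho^2\le ww'$, they contribute at most $C\tau H^2$. For the other pairs,
write $\rho^2$ as a double integral. By Fubini's theorem their contribution is
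\[
\int_{4K}\int_{4K}\left(\int_{2K}e^{-w(y)/4}\,\IND_{z,z'\in B_y}\,\nu(dy)\right)^2\nu(dz)\,\nu(dz')
\le H^4\iint\tilde g_{4H}^2\le CH^8\En_3.
\]
Both $n^{-2}$ and $\tau$ are at most $C4^{-d}\le C\En_3$. Hence
\begin{equation}\label{R2}
\EXP R^2\le CH^8\En_3.
\end{equation}
As $\Var(V)=s^2+\EXP R^2$ and $\En_3\le\En_2$, part (i) follows from (\ref{s2})
and (\ref{R2}).

\subsubsection*{Proof of part (ii).}

The Berry--Esseen theorem in Lyapunov's form \cite[Chapter 5]{Pet95} states
that a sum $L$ of independent centered variables $\xi_i$ with total variance
$s^2$ satisfies $\Delta(L)\le Cs^{-7/3}\sum_i\EXP|\xi_i|^{7/3}$. By
(\ref{phiup}), (\ref{s2}) and Theorem \ref{thm:energy},
\[
\Delta(L)\le Cs^{-7/3}\int\varphi^{7/3}\,d\nu
\le CH^{41/3}\,\frac{\En_{7/3}}{\En_2^{7/6}}\le CH^{14}e^{-d/102}.
\]
Let $\beta=\EXP R^2/s^2$. By (\ref{E3}), (\ref{s2}) and (\ref{R2}),
$\beta\le CH^{14}e^{-d/30}$. We have $\Var(V)=(1+\beta)s^2$, and
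$\PROB\{|R|>\beta^{1/3}s\}\le\beta^{1/3}$ by Chebyshev's inequality. Since
$\Phi'(t)$ and $t\Phi'(t)$ are bounded,
\[
\Delta(V)\le\Delta(L)+C\beta^{1/3}\le CH^{14}e^{-d/102}.
\]
\qed

\subsection{Proof of Proposition \ref{prop:limit}}\label{pf:limit}

Put $r_n=(nf(x))^{-1/d}$, $\nu_n(A)=n\mu(x+r_nA)$ and $w_n(y)=\nu_n(B_y)$. The
density of $\nu_n$ is $f(x+r_ny)/f(x)$. As $x$ is a Lebesgue point, it tends to
$1$ in $L^1$ on every bounded set. For $k\ge1$,
\[
\EXP\left[(n\mu(S_1))^k\mid X_1=x\right]
=\int\left(1-\frac{\nu_n(B_{y_1}\cup\cdots\cup B_{y_k})}n\right)^{n-1}\nu_n(dy_1)\cdots\nu_n(dy_k).
\]
Fix $M>0$. On $(MK)^k$ the integrand converges uniformly to the first integrand
in (\ref{mom}), so the integrals over $(MK)^k$ converge.

For $n\ge2$, the integrand is everywhere at most $\prod_je^{-w_n(y_j)/(2k)}$.
For large $n$, we have $w_n(y)\ge w_n(My/\|y\|)\ge M^d/2$ whenever $\|y\|>M$. By
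Lemma \ref{lem:stone}, the integral outside $(MK)^k$ is then at most
\[
k\,(2k5^d)^{k-1}\,5^d\,(M^d/2+2k)\,e^{-M^d/(4k)},
\]
which tends to zero as $M\to\infty$. So all moments converge. The bound
$\EXP Z^k\le k!$ shows that the moments determine the law of $Z$, and
convergence in law follows. \qed

\subsection{Proof of Theorem \ref{thm:clt}}\label{pf:clt}

Apply Theorem \ref{thm:main} to the uniform density on $K$, with $x=0$,
$r=n^{-1/d}$ and $H=1$, and let $n\to\infty$. By Proposition \ref{prop:limit},
we obtain the bounds on $\sigma^2$ and on $\delta:=\Delta(Z)$.

Let $W=(Z-1)/\sigma$ and $T(t)=\PROB\{W>t\}$. By Theorem \ref{thm:tail},
$\log T$ is concave and $W$ has density $p=-T'$. Let $U$ be uniform on $[0,1]$
and independent of $W$ and $N$. For $h>0$, the density of $W+hU$ is
$p_h(t)=(T(t-h)-T(t))/h$. By concavity and the inequality $\log u\ge1-1/u$,
\[
\frac{p(t)}{T(t)}\ge\frac1h\log\frac{T(t-h)}{T(t)}\ge\frac{p_h(t)}{T(t-h)}
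\]
for almost all $t$. Since $T(t-h)-T(t)\le\epsilon:=h+2\delta$, it follows that
\[
p_h(t)-p(t)\le p_h(t)\min\left(1,\frac\epsilon{T(t-h)}\right).
\]
Now $T(W+hU-h)\ge T(W)$, and $T(W)$ is uniform on $[0,1]$. So, for
$\epsilon\le1$,
\[
\dTV(W,W+hU)=\int(p_h-p)_+\le\EXP\min\left(1,\frac\epsilon{T(W)}\right)
=\epsilon\log\frac e\epsilon.
\]
By Chebyshev's inequality, $|T(t)-\PROB\{N>t\}|\le\min(\delta,t^{-2})$, and the
right-hand side has integral $4\sqrt\delta$. Hence
$\dTV(W+hU,N+hU)\le4\sqrt\delta/h$. Finally, $\dTV(N+hU,N)\le h$. Taking
$h=\delta^{1/4}$ gives
\[
\dTV(W,N)\le C\delta^{1/4}\log(2/\delta)\le Ce^{-d/500};
\]
the first inequality is trivial if $\epsilon>1$. \qed

\subsection{Proof of Theorem \ref{thm:energy}}\label{pf:energy}

The function $\Lambda(p)=\log\En_p$ is smooth and convex on $(0,\infty)$, and
$\Lambda(1)=0$. By the Brunn--Minkowski inequality, $G^{1/d}$ is concave on
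$2K$. A theorem of Borell \cite{Bor73} (see \cite[Theorem 3.1]{FLM20}) says
that if $F\ge0$ is integrable on $\Rd$ and $F^{1/d}$ is concave on its support,
then $p\mapsto\prod_{i=1}^d(p+i/d)\int F^p$ is log-concave on $(0,\infty)$.
Therefore
\begin{equation}\label{curv}
\Lambda''(p)\le\sum_{i=1}^d\frac1{(p+i/d)^2}\le\frac d{p(p+1)}.
\end{equation}

The main step is to bound from below the quantity
\[
J=\Lambda(2)-2\Lambda'(2),
\]
which is the differential entropy of the probability density $G^2/\En_2$. We
derive two bounds in which $\Lambda(2)$ appears with opposite signs.

First, by Taylor's formula and (\ref{curv}),
\[
0=\Lambda(1)=\Lambda(2)-\Lambda'(2)+\int_1^2(p-1)\Lambda''(p)\,dp
\le\Lambda(2)-\Lambda'(2)+d\log\frac98.
\]
Thus
\begin{equation}\label{J1}
J\ge-\Lambda(2)-2d\log\frac98.
\end{equation}

Second, consider the convex body
\[
D=\{(u_1,u_2,u_3)\in(\Rd)^3:\ \pm u_1\pm u_2\pm u_3\in K\text{ for all choices of signs}\}.
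\]
Since $K=-K$, a triple belongs to $D$ if and only if $u_2+u_3$ and $u_2-u_3$
both belong to $(K+u_1)\cap(K-u_1)$. This set has volume $G(2u_1)$, and the map
$(u_2,u_3)\mapsto(u_2+u_3,u_2-u_3)$ multiplies volumes by $2^d$. So the section
of $D$ at $u_1$ has volume $2^{-d}G(2u_1)^2$, and $D$ has volume $4^{-d}\En_2$.

Let $(Y_1,Y_2,Y_3)$ be uniform on $D$. Then $2Y_1$ has density $G^2/\En_2$, so
$Y_1$ has entropy $J-d\log2$. The same holds for $Y_2$ and $Y_3$, because $D$ is
invariant under permutations of the three vectors. Subadditivity of entropy
gives $\Lambda(2)-2d\log2\le3(J-d\log2)$, that is,
\begin{equation}\label{J2}
3J\ge\Lambda(2)+d\log2.
\end{equation}

Adding (\ref{J1}) and (\ref{J2}) yields $4J\ge d\log(128/81)$. By (\ref{curv}),
$\Lambda''\le d/6$ on $[2,\infty)$. Hence
\[
\Lambda(7/3)\le\Lambda(2)+\frac{\Lambda'(2)}3+\frac d{108}
=\frac76\Lambda(2)-\frac J6+\frac d{108}\le\frac76\Lambda(2)-\frac d{102},
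\]
since $\frac1{24}\log\frac{128}{81}-\frac1{108}=0.009806\ldots>\frac1{102}$.
This is the bound on $\En_{7/3}$.

By convexity, $\Lambda'(2)\ge\Lambda(2)-\Lambda(1)$, so $J\le-\Lambda(2)$. Then
(\ref{J2}) gives $\En_2\le2^{-d/4}$.

The lower bound on $\En_2$ is a consequence of Berwald's inequality (compare
\cite{GZ98}); here is a direct argument. By (\ref{curv}),
\[
\psi(p)=\Lambda(p)+d\,[(p+1)\log(p+1)-p\log p]
\]
is concave. For $\|z\|\le2$, the set $K\cap(K+z)$ contains
$z/2+(1-\|z\|/2)K$. So $G\ge(p/(p+1))^d$ on the centered ball of radius
$2/(p+1)$, which shows that $\psi(p)\ge d\log2$ for all $p>0$. A concave
function that is bounded below on $(0,\infty)$ is nondecreasing. The inequality
$\psi(2)\ge\psi(1)$ reads $\En_2\ge(16/27)^d$. \qed

\subsection{Proof of Theorem \ref{thm:euclid}}\label{pf:euclid}

Put $\rho=\lambda(B_y\cap B_{y'})$. By (\ref{mom}),
\[
\sigma^2=\iint(e^\rho-1)\,e^{-\|y\|^d-\|y'\|^d}\,dy\,dy'.
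\]
We have $0\le e^\rho-1-\rho\le\rho^2e^\rho/2$ and
$\rho\le(\|y\|^d+\|y'\|^d)/2$. By Fubini's theorem and Lemma \ref{lem:kernel},
\begin{equation}\label{first}
0\le\sigma^2-\int g_1^2\le\frac12\iint\tilde g_2^2\le32\,\En_3.
\end{equation}
By (\ref{half}), $\int g_1^2$ is the integral, against
$\frac14e^{-a-b}\,da\,db$, of
\[
\int G_aG_b=\iiint\IND_{K_a}(y)\,\IND_{K_a}(y-z)\,\IND_{K_b}(y')\,\IND_{K_b}(y'-z)\,dy\,dy'\,dz.
\]
The inequality of Brascamp, Lieb and Luttinger \cite{BLL74} states that an
integral of the form $\int\prod_j\IND_{A_j}(\sum_ic_{ji}y_i)\prod_idy_i$, with
real coefficients $c_{ji}$, does not decrease when each $A_j\subset\Rd$ is
replaced by the centered Euclidean ball of the same volume. So the Euclidean
norm maximizes both $\int g_1^2$ and $\En_2$.

Applying (\ref{first}) and Theorem \ref{thm:clt} to the Euclidean norm, we
conclude that $\int g_1^2\le\sigma_*^2$ and $\En_2\le C\sigma_*^2$ for every
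norm. The theorem now follows from (\ref{first}) and (\ref{E3}). \qed

\subsection{Proof of Theorem \ref{thm:tail}}\label{pf:tail}

We sort the Poisson points by direction. This exhibits $Z$ as a limit of
concave functions of independent exponential variables.

Let $\pi$ be the probability measure on $\partial K$ for which the map
$(t,v)\mapsto t^{1/d}v$ sends $dt\otimes\pi$ to $\lambda$. Write the points of
$\Pi$ as $t_i^{1/d}v_i$. The pairs $(t_i,v_i)$ form a Poisson process on
$(0,\infty)\times\partial K$ with intensity $dt\otimes\pi$.

For $u\in\partial K$, the ball $B_u$ is convex and contains the origin. So, for
$v\in\partial K$, the set $\{t\ge0:t^{1/d}v\in B_u\}$ is an interval
$[0,\ell(u,v)]$. The function $\ell$ is upper semicontinuous, and
\[
0\le\ell\le2^d,\qquad\int\ell(u,v)\,\pi(dv)=\lambda(B_u)=1.
\]
The ball $B_{s^{1/d}u}=s^{1/d}B_u$ contains no point of $\Pi$ if and only if
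$t_i>s\,\ell(u,v_i)$ for all $i$. With the convention $t/0=\infty$, we obtain
\begin{equation}\label{polar}
Z=\int M(u)\,\pi(du),\qquad M(u)=\min_i\frac{t_i}{\ell(u,v_i)}.
\end{equation}

Let ${\cal P}_1,{\cal P}_2,\ldots$ be nested finite Borel partitions of
$\partial K$ whose mesh tends to zero. Parts of $\pi$-measure zero are ignored.
For $v\in P\in{\cal P}_j$, let $\ell_j(u,v)=\ell_j(u,P)$ be the $\pi$-average of
$\ell(u,\cdot)$ over $P$. Define $M_j$ and $Z_j$ by (\ref{polar}) with $\ell_j$
in place of $\ell$. The variables $E_P=\min\{t_i:v_i\in P\}$, $P\in{\cal P}_j$,
are independent and exponential, and
\[
Z_j=F_j\big((E_P)_P\big),\qquad\text{where}\quad
F_j(\xi)=\int\min_{P\in{\cal P}_j}\frac{\xi_P}{\ell_j(u,P)}\,\pi(du).
\]
On the positive orthant, $F_j$ is finite, because $\max_P\ell_j(u,P)\ge1$. It
is concave, being an average of minima of linear functions. So the set
$\{(\xi,t):F_j(\xi)>t\}$ is convex. The vector $(E_P)_P$ has a log-concave
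density, and marginals of log-concave functions are log-concave by Pr\'ekopa's
theorem \cite{Pre73}. Therefore $t\mapsto\PROB\{Z_j>t\}$ is log-concave on $\R$.

To pass to the limit, fix $u$. By martingale convergence,
$\ell_j(u,\cdot)\to\ell(u,\cdot)$ $\pi$-almost everywhere, and hence almost
surely at all the $v_i$. Since $\ell_j\le2^d$ and each bounded interval
contains finitely many $t_i$, we get $M_j(u)\to M(u)$ almost surely. All these
variables are standard exponential, because $\ell_j(u,\cdot)$ and
$\ell(u,\cdot)$ have integral one. Thus $\EXP|M_j(u)-M(u)|\to0$, and dominated
convergence gives $\EXP|Z_j-Z|\to0$.

Let $T(t)=\PROB\{Z>t\}$. Given $s,t\in\R$ and $\alpha\in(0,1)$, it follows that
\[
T(\alpha s+(1-\alpha)t+\epsilon)\ge T(s+\epsilon)^\alpha\,T(t+\epsilon)^{1-\alpha}
\]
for all but countably many $\epsilon$. By right continuity, $T$ is log-concave.
By (\ref{polar}), $T(t)\ge\PROB\{\min_it_i>2^dt\}>0$. So $\log T$ is finite and
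concave. In particular, $T$ is locally Lipschitz and $-T'/T$ is nondecreasing.

Finally, Cantelli's inequality gives $T(1-\sigma)\ge1/2$ and
$T(1+2\sigma)\le1/5$. By log-concavity, for $t\ge2$,
\[
T(1+t\sigma)\le\frac15\left(\frac25\right)^{(t-2)/3}\le2e^{-t/4}.
\]
For $0\le t\le2$ the claimed bound exceeds one. \qed

\subsection{Proof of Proposition \ref{prop:lower}}\label{pf:lower}

Let $r=\sqrt{4/7}$ and $A=rK$, so that $\lambda(A)=r^d$. For $z\in A$, the lens
$K\cap(K+z)$ contains a cone of height $1-r/2$ over a $(d-1)$-dimensional ball
of radius $\sqrt{1-r^2/4}=\sqrt{6/7}$, all lengths being measured in
$\|\cdot\|$. By (\ref{half}), for almost all $z\in A$,
\[
g_1(z)\ge\frac{G(z)}{2e}\ge\gamma:=\frac cd\left(\frac67\right)^{d/2}.
\]
Let $\Omega$ be the event that $A$ contains exactly one point of $\Pi$. Then
$\PROB\{\Omega\}\ge r^d/e$. Given $\Omega$ and the position $z$ of this point,
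the mean of $Z$ is
\[
\int\IND_{z\notin B_y}\,e^{-\lambda(B_y\setminus A)}\,dy
\le e^{r^d}(1-g_1(z))\le1-\frac\gamma2
\]
for large $d$, because $r^d=o(\gamma)$. Jensen's and Markov's inequalities,
applied conditionally on $\Omega$, give
\[
\EXP(Z-1)^6\ge cr^d\gamma^6,\qquad\PROB\{Z\le1-\gamma/4\}\ge cr^d\gamma.
\]
We have $r(6/7)^3>0.47$, while $\sigma^6\le C\,0.46^d$ by (\ref{range}). This
proves the claim about the sixth moment. Also, $\gamma/\sigma$ grows
exponentially by (\ref{range}), so $\Phi(-\gamma/(4\sigma))$ decays faster than
any exponential. Since $r\sqrt{6/7}>0.699$, we get $\Delta(Z)\ge0.69^d$ for
large $d$. \qed

\end{document}
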